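\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\cm}{Cohen-Macaulay}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tto}{\longrightarrow}

\begin{document}

\title[Multiplicative invariants]{On multiplicative invariants of groups with a cyclic Sylow subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{13A50, 13C14, 13C15, 13H10}
\keywords{multiplicative invariants, coinvariants, depth, Cohen-Macaulay ring, bireflection, Sylow subgroup}

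\begin{abstract}
We give a short proof of the theorem of Lorenz and Pathak on the {\cm} property of
multiplicative invariants for groups with a cyclic Sylow $p$-subgroup and a non-trivial
$p$-quotient. Both implications come from one exact sequence, whose last term is analyzed
with the basis of monomials. The argument also determines the depth of the invariant algebra.
\end{abstract}

\maketitle

\section*{Introduction}

A finite subgroup $G$ of $\GL_n(\bbZ)$ permutes the monomials of the algebra
$R=k[X_1^{\pm1},\dots,X_n^{\pm1}]$, and one would like to tell from the matrices in $G$
whether $R^G$ is {\cm}. It always is when the characteristic $p$ of the field $k$ does not
divide $|G|$. Lorenz and Pathak \cite[Theorem 6.2]{LP} settled the question for groups that
have a cyclic Sylow $p$-subgroup $P$ and a non-trivial $p$-group as a quotient. For these
groups, $R^G$ is {\cm} exactly when $P$ is generated by a bireflection, and then $|P|$ is
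$2$, $3$ or $4$.

In \cite{LP}, necessity is derived from the spectral sequences of Ellingsrud and Skjelbred
\cite{ES} and a height formula for relative trace ideals. Sufficiency is checked case by case,
using the integral representations of cyclic groups of small order. Shorter arguments have since
become available for each half. Lorenz \cite[\S3.4]{L} showed, by means of the Hochster-Eagon
theorem, that the {\cm} property depends only on the rational class of the lattice. This
reduces sufficiency to the fact that normal rings of dimension at most $2$ are {\cm}.
For necessity, one can adapt Kemper's argument for linear actions \cite{K1}, streamlined in
\cite[Theorem 2.1]{K2}. It determines the zero set of a relative trace ideal, selects three
parameters in that ideal, and shows that they do not form a regular sequence.

The proof below replaces these two arguments by one. If $g$ generates $P$, then the module
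$R/(g-1)R$ is free over the algebra spanned by the $P$-fixed monomials, and the class of $1$
generates a submodule isomorphic to that algebra. These two observations bound its depth from
below and from above by the same number, the rank $r$ of the fixed lattice of $P$. An exact
sequence then gives
$$
\depth R^G=\min\{n,r+2\}\ ,
$$
which contains the theorem. Beyond Noether's finiteness theorem, we quote only textbook
properties of depth. In particular, group cohomology, trace ideals, normality, the
Hochster-Eagon theorem and changes of lattice are not needed.

The shape of this formula is known from linear actions. There it is due to Ellingsrud and
Skjelbred \cite{ES} for cyclic $p$-groups, with an elementary proof in \cite{CHKSW}, and to
Fleischmann, Kemper and Shank \cite{FKS} for $p$-nilpotent groups with a cyclic Sylow
$p$-subgroup. The exact sequence is also familiar: it is the beginning of the periodic complex of
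a cyclic group, a standard tool in such depth computations. The class of $1$ takes over the role
of the class in $H^1(G,k)$ used in \cite{K1}. Finally, Lemma~\ref{L:orbits}(a) rests on the
known fact that isotropy groups do not change when the fixed lattice is factored out
(cf.~\cite[Chapter 3]{Lbook}), and Lemma~\ref{L:orbits}(b) is a form of the Brauer homomorphism.
Our contribution is to read both depth bounds off the monomial basis of a single module.

Section~\ref{S:depth} lists the properties of depth that will be used.
Section~\ref{S:coinv} treats the module $R/(g-1)R$, and Section~\ref{S:sylow} proves the theorem.

\begin{notat}
We fix a field $k$ of characteristic $p>0$, a lattice $A\cong\bbZ^n$ written
multiplicatively, and a finite subgroup $G\le\GL(A)$. The group algebra $k[A]$ is denoted
by $R$. For $H\le G$, Noether's theorem says that $R^H$ is an affine $k$-algebra over which $R$
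is a finite module; so $R^H$ is a domain of dimension $n$. An element $g\in G$ is a
\emph{bireflection} if $g-1$ has rank at most $2$ on $A$. We write $O^p(G)$ for the smallest
normal subgroup of $G$ whose quotient is a $p$-group.
\end{notat}

\section{Depth}\label{S:depth}

\subsection{}
In this section, $S$ is a commutative affine $k$-algebra and all $S$-modules are finitely
generated. For a maximal ideal $\fm$ of $S$, put
$$
\depth(\fm,M)=\inf\{i\mid \Ext^i_S(S/\fm,M)\neq0\}\ .
$$
This number is the depth of $M_{\fm}$. It is also the supremum of the lengths of sequences in
$\fm$ that are regular on $M$, in the sense that each term is a non-zerodivisor on $M$ modulo the
preceding terms \cite[\S1.2]{BH}. We define
$$
\depth M=\inf_{\fm}\,\depth(\fm,M)\ .
$$

\subsection{Standard facts}
We will use the following properties.
\begin{itemize}
\item[(D1)] A direct summand of $M$ has depth at least $\depth M$. This is clear from the
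definition.
\item[(D2)] $\depth M\le\dim M'$ for every nonzero submodule $M'$ of $M$. This is
\cite[1.2.13]{BH}, applied at a maximal ideal containing an associated prime of $M'$.
\item[(D3)] If $S\subseteq S'$ is a module-finite extension, then a finitely generated
$S'$-module has the same depth over $S$ and over $S'$; see \cite[1.2.10(a) and 1.6.17]{BH}.
\item[(D4)] If $S$ is a domain of dimension $n$, then $\depth S\le n$, with equality precisely
when $S$ is {\cm}. Indeed, all maximal ideals of $S$ have height $n$.
\end{itemize}

\begin{lem}\label{L:shift}
Let $0\to U\to M\to M\to V\to0$ be an exact sequence of $S$-modules with $\depth M\ge n$. Then
$$
\min\{n,\depth U\}=\min\{n,\depth V+2\}\ .
$$
\end{lem}

\begin{proof}
Let $W$ be the image of the middle map, and write $E^i=\Ext^i_S(S/\fm,\,.\,)$, with $E^i=0$ for
$i<0$. Since $E^i(M)=0$ for $i<n$, the long exact sequences give
$E^i(U)\cong E^{i-1}(W)\cong E^{i-2}(V)$ for all $i<n$ and all $\fm$.
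\end{proof}

\section{The module of coinvariants}\label{S:coinv}

\subsection{}
In this section, $P=\langle g\rangle$ is a cyclic $p$-subgroup of $G$. Put
$$
r=\rank A^P\ ,\qquad \Lambda=k[A^P]\subseteq R^P\ ,\qquad C=R/(g-1)R\ .
$$
Thus $\Lambda$ is a Laurent polynomial algebra in $r$ variables. As the map $g-1\colon R\to R$ is
$R^P$-linear, $C$ is a finitely generated module over $R^P$, and hence over $R^G$. The class of
$f\in R$ in $C$ is written $[f]$.

\subsection{Orbits of monomials}
The space $(g-1)R$ is spanned by the differences $g(a)-a$ with $a\in A$. So the classes $[a]$
form a $k$-basis of $C$, where $[a]=[b]$ exactly when $a$ and $b$ lie in the same $P$-orbit.

\begin{lem}\label{L:orbits}
\begin{enumerate}
\item[(a)] $C$ is a free $\Lambda$-module, and $[1]$ belongs to a basis.
\item[(b)] $R^P\cdot[1]=\Lambda\cdot[1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $A^P$ permutes the above $k$-basis by $c\cdot[a]=[ca]$, and it does so freely.
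For, if $ca=h(a)$ with $c\in A^P$ and $h\in P$, then $a=h^{|P|}(a)=c^{|P|}a$, and so $c=1$
because $A$ is torsion-free. Any set of representatives for the $A^P$-orbits on the $k$-basis
is therefore a $\Lambda$-basis of $C$.

(b) $R^P$ is spanned by the sums of the $P$-orbits in $A$. The sum of the orbit $P(a)$ has class
$|P(a)|\cdot[a]$. This is $0$ unless $a\in A^P$, since otherwise $p$ divides $|P(a)|$.
\end{proof}

\subsection{Depth of direct summands}
Part (a) of the lemma gives a lower bound for the depth, and part (b) gives the matching upper bound.

\begin{prop}\label{P:summand}
Every direct summand $D$ of the $R^G$-module $C$ that contains $[1]$ has depth $r$.
\end{prop}

\begin{proof}
A maximal ideal of $R^P$ has finite codimension over $k$, so it meets $\Lambda$ in a maximal
ideal. It therefore contains a $\Lambda$-regular sequence of length $r$, and this sequence is
regular on the free $\Lambda$-module $C$. Thus $\depth C\ge r$ over $R^P$, and (D3) and (D1) give
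$\depth D\ge r$.

Let $J$ be the annihilator of $[1]$ in $R^P$. By Lemma~\ref{L:orbits}, $R^P/J\cong\Lambda$.
This ring is integral over its subring $R^G/(J\cap R^G)$, so the latter has dimension $r$ as well.
Hence the nonzero submodule $R^G\cdot[1]$ of $D$ has dimension $r$, and $\depth D\le r$ by (D2).
\end{proof}

\section{Cyclic Sylow subgroups}\label{S:sylow}

\subsection{}
From now on, $P$ is a Sylow $p$-subgroup of $G$. When $P$ is cyclic, we use the notation of
Section~\ref{S:coinv}, with $g$ any generator of $P$.

\subsection{A normal complement}
The next lemma is a well-known consequence of Burnside's transfer theorem. We include a direct proof.

\begin{lem}\label{L:complement}
If $P$ is cyclic and $O^p(G)\ne G$, then $G=NP$ for a normal subgroup $N$ of order prime to $p$.
\end{lem}

\begin{proof}
Let $T$ be a transversal for the left cosets of $P$. For $x\in G$ and $t\in T$, write
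$xt=t_x\,v(x,t)$ with $t_x\in T$ and $v(x,t)\in P$. Then $t\mapsto t_x$ permutes $T$, and
$v(xy,t)=v(x,t_y)v(y,t)$. So the transfer $\tau(x)=\prod_{t\in T}v(x,t)$ is a homomorphism
$G\to P$. By hypothesis, there is a nonzero homomorphism $\chi\colon G\to\bbZ/p$, and
$$
\chi(\tau(x))=\sum_{t\in T}\bigl(\chi(x)+\chi(t)-\chi(t_x)\bigr)=[G:P]\,\chi(x)\ .
$$
Thus $\chi$ does not vanish on $\tau(G)$. But $\chi$ vanishes on every proper subgroup of $P$,
because these consist of $p$-th powers. So $\tau(G)=P$, and $N=\Ker\tau$ has order $[G:P]$. This order
is prime to $p$, whence $G=NP$.
\end{proof}

\subsection{The depth formula}
The second and third assertions below are the theorem of Lorenz and Pathak.

\begin{thm}\label{T:main}
Suppose that $P$ is cyclic and $O^p(G)\neq G$. Then
$$
\depth R^G=\min\{n,\ \rank A^P+2\}\ .
$$
In particular, $R^G$ is {\cm} if and only if $P$ is generated by a bireflection. If this holds,
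then $|P|\in\{2,3,4\}$.
\end{thm}

\begin{proof}
Consider the exact sequence of $R^G$-modules
$$
0\tto R^P\tto R\xrightarrow{\ g-1\ }R\tto C\tto0\ .
$$
With $N$ as in Lemma~\ref{L:complement}, the operator $e=|N|^{-1}\sum_{h\in N}h$ is an
$R^G$-linear projection of $R$ onto $R^N$. It commutes with $g$, because $N$ is normal. So $e$
acts as an idempotent on the whole sequence. Its image is a direct summand of the sequence, and
hence is exact. Since $R^N\cap R^P=R^G$, this image is
\begin{equation}\label{E:seq}
0\tto R^G\tto R^N\xrightarrow{\ g-1\ }R^N\tto eC\tto0\ .
\end{equation}
The regular ring $R$ has depth $n$, so $\depth R^N\ge n$ over $R^G$, by (D3) and (D1).
Since $e[1]=[1]$, Proposition~\ref{P:summand} gives $\depth eC=r$. Now
Lemma~\ref{L:shift}, applied to \eqref{E:seq}, and (D4) yield $\depth R^G=\min\{n,r+2\}$.

By (D4) again, $R^G$ is {\cm} if and only if $n-r\le2$. As $n-r$ is the rank of $g-1$ on $A$,
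this says that $g$ is a bireflection.

Finally, $|P|=p^s$ with $s\ge1$, because $O^p(G)\ne G$. The integer matrix $g$ has order $p^s$,
so it has a primitive $p^s$-th root of unity as an eigenvalue. All $p^{s-1}(p-1)$ conjugates of this
root are then eigenvalues different from $1$. If $g$ is a bireflection, it follows that
$p^{s-1}(p-1)\le2$, that is, $p^s\in\{2,3,4\}$.
\end{proof}

\begin{remark}
In \cite{LP}, bireflections are also described by the condition that the ideal of $R$ generated by
$(g-1)R$ has height at most $2$. This agrees with our definition. The quotient by that ideal is the
group algebra of $A/\langle g(a)a^{-1}\mid a\in A\rangle$, which has dimension $r$; so the height is
$n-r$.
\end{remark}

\subsection{Example: Symmetric groups}
Let $p=2$, and let $G=S_3$ permute the coordinates in each of $m\ge1$ copies of $\bbZ^3$. Here
$n=3m$ and $r=2m$, so $\depth R^G=\min\{3m,2m+2\}$. Thus $R^G$ is {\cm} only for $m=1$ and $m=2$.

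The hypothesis $O^p(G)\neq G$ cannot be omitted from Theorem~\ref{T:main}. For $p=5$ and $G=S_5$
acting on $\bbZ^5$, the algebra $R^G$ is a localization of the polynomial algebra on the elementary
symmetric functions, and so it is {\cm}. Yet $g-1$ has rank $4$ for a $5$-cycle $g$.

\end{document}
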